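\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,slashed}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pc}{\mathcal{P}_{123}}
\newcommand{\Pt}{\mathcal{P}_{12}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Covariant three-quark amplitudes without kinematic singularities:\\
baryons of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a basis of $32(2J+1)$ polynomial tensors for the covariant Faddeev
amplitude of a baryon with any spin $J$ and either parity. Unlike the
orthonormal bases in use, it is free of kinematic singularities and
constraints. Its elements are partial waves, and quark permutations act on them
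through constant phases and relabelling. We prove that no such basis can
consist of permutation singlets. We determine the least number of singlets that
is required instead, and list them; for the nucleon it is 342, compared to 128
independent components. Finally, under stated conditions on the quark propagator
and the two-quark spectrum, we prove that the rainbow-ladder solutions and all
their dressing functions are holomorphic in the entire tube bounded by the quark
and diquark thresholds.
\end{abstract}

\section{Introduction}

Photo- and electroproduction experiments now resolve the structure of baryons
well beyond the nucleon ground state. In quantum chromodynamics the
corresponding information on the valence quarks is encoded in the
Poincar\'e-covariant three-quark amplitude. Since matrix elements probe this
amplitude at complex relative momenta, one needs to know both its tensor
structure and its analytic structure.

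The amplitude satisfies the covariant version of Faddeev's equation
\cite{Faddeev}, and its spinor content was classified in Ref.~\cite{Carimalo}.
Eichmann, Alkofer, Krassnigg and Nicmorus \cite{EAKN,EAKN2} constructed an
orthonormal partial-wave basis of 64 tensors for the nucleon and solved the
equation in rainbow-ladder truncation, with one angular variable omitted. The
full momentum dependence was restored in Ref.~\cite{E11}, and the 128 tensors
for $J=3/2$ followed in Ref.~\cite{Delta}; see \cite{Review,SW} for reviews.
The most general result so far is due to Chen \cite{Chen}, who obtained
orthonormal and partial-wave bases in closed form for every spin and parity.

All of these orthonormal bases are built from unit vectors which are undefined
when the relative three-momenta are collinear. Their dressing functions
therefore have branch points and obey constraints that are unrelated to the
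dynamics, and permutations mix them through momentum-dependent matrices. For
other Green functions the established remedy is a basis free of kinematic
singularities and constraints \cite{BT}, preferably made of permutation singlets
\cite{EFH}; Ref.~\cite{E26} gives a recent account. To our knowledge, the
existence of either type of basis has not been settled for three quarks. Nor are
we aware of a proof that the solutions of the equation are analytic in the first
place.

Several tools are available from other fields. The orbital functions used below
are Schwartz's minimal bipolar harmonics \cite{Schwartz}, whose role as
generators of the polynomial covariants of two vectors is known \cite{Dhont}.
The behavior of nonrelativistic wave functions at collinear configurations was
studied in Ref.~\cite{ML}. Scattering amplitudes have been organized as modules
over their invariants \cite{Chowdhury}, and the quotient ring that appears in our
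count of singlets is the three-particle case of Haiman's diagonal coinvariants
\cite{Haiman}. Our analyticity proof adapts Faddeev's connected kernels and the
complex translations of Combes and Thomas \cite{CT}; for Fredholm methods in the
two-body Bethe-Salpeter equation see \cite{BV} and references therein.

The present work answers the three questions for every $J$. A regular basis
exists and is given explicitly (Theorem~\ref{th:basis}). A regular singlet basis
does not exist, and we find the smallest substitute (Theorem~\ref{th:singlet}).
Below threshold, the dressing functions of the solutions are holomorphic in an
explicit tube (Theorem~\ref{th:tube}). The proofs are given in the appendices.
We perform no numerical calculation.

\section{Faddeev amplitude and equation}

We use Euclidean conventions and the rest frame $P=(\bm 0,iM)$; other frames
follow by a boost. The quark momenta are
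\begin{equation}\label{momenta}
p_1=-q-\frac p2+\frac P3,\qquad p_2=q-\frac p2+\frac P3,\qquad p_3=p+\frac P3,
\end{equation}
and we write $x=(p,q)$. After contracting the baryon leg with its spinor, an
\emph{amplitude} of spin $J$ and parity $\Pi$ is a set of $2J+1$ functions
$\Psi_m(x)\in(\C^4)^{\otimes3}$ with
\begin{equation}\label{cov}
\Sigma(R)\,\Psi_m(R^{-1}x)=\sum_{m'}\Psi_{m'}(x)\,D^J_{m'm}(R),\qquad
(\gamma^4)^{\otimes3}\,\Psi_m(Ix)=\Pi\,\Psi_m(x).
\end{equation}
Here $\Sigma(R)$ rotates the three Dirac indices and $I$ reverses the
three-momenta. Without three-body forces, the Faddeev equation reads
\begin{equation}\label{faddeev}
\begin{gathered}
\Psi=K\Psi,\qquad K=K_1+K_2+K_3,\\
(K_a\Psi)(p_a,p_b,p_c)=\int\!\frac{d^4k}{(2\pi)^4}\,\mathcal K(k)\,
S(p_b-k)\otimes S(p_c+k)\,\Psi(p_a,p_b-k,p_c+k),
\end{gathered}
\end{equation}
where $(a,b,c)$ is cyclic. The kernel $\mathcal K$ and the dressed propagators
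$S$ act on quarks $b$ and $c$.

The permutation group $\mathbb S_3$ acts by substituting the quark labels. It is
generated by $\Pc:1\to2\to3\to1$ and $\Pt:1\leftrightarrow2$. For any three
objects $e_a$ that carry these labels we define, with $\omega=e^{2\pi i/3}$ and
$n=0,\pm1$,
\begin{equation}\label{charge}
[e]_n=e_3+\omega^{-n}e_1+\omega^{n}e_2,\qquad
\Pc[e]_n=\omega^n[e]_n,\qquad \Pt[e]_n=[e]_{-n},
\end{equation}
and call $n$ (mod 3) the charge. The combinations of the quark momenta with
charge $+1$ and $-1$ are, respectively,
\begin{equation}
u=\tfrac32\,p+i\sqrt3\,q,\qquad v=\tfrac32\,p-i\sqrt3\,q .
\end{equation}
We also set $\bm w=\bm u\times\bm v$. As the five Lorentz invariants we take
\begin{equation}\label{inv}
y_0=\bm u\cdot\bm v,\qquad y_1=u_4,\quad y_2=\bm v^2,\qquad
\bar y_1=v_4,\quad \bar y_2=\bm u^2 .
\end{equation}
They generate the same polynomials as $p^2$, $q^2$, $p\cdot q$, $p\cdot P$ and
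$q\cdot P$. The variable $y_0$ is symmetric, $y_{1,2}$ have charge $+1$, and
$\Pt$ exchanges $y_i\leftrightarrow\bar y_i$. The bar means complex conjugation
only if $x$ is real. Real momenta fill the closed \emph{physical region}
$\mathcal R$. In the coordinates $(\bm p^2,\bm p\cdot\bm q,\bm q^2,p_4,q_4)$ it
is the convex set on which the Gram matrix of $\bm p,\bm q$ is positive
semidefinite, and its boundary consists of the collinear configurations.

\section{Rainbow-ladder truncation}\label{sec:RL}

The dynamical input enters only in Theorem~\ref{th:tube}. Including the color
factor, the kernel of Ref.~\cite{EAKN} is
\begin{equation}
\mathcal K(k)=\frac23\,Z_2^2\,\frac{4\pi\alpha(k^2)}{k^2}
\Big(\delta^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)\gamma^\mu\otimes\gamma^\nu .
\end{equation}
We consider solutions in $L^r$ for a fixed $2<r<\infty$. A bounded amplitude
with any power-law falloff belongs to this space if $r$ is large enough. We
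assume the following, where $|\cdot|$ denotes the usual norm of a vector or
matrix.
\begin{itemize}
\item[(A1)] $k^2|\mathcal K(k)|$ is bounded for real $k$ and tends to zero as
$k^2\to\infty$.
\item[(A2)] $S(p)$ is holomorphic for $|\Im p|<\kappa$, and $(1+|p|)\,|S(p)|$ is
bounded for $|\Im p|\le\kappa'$ whenever $\kappa'<\kappa$.
\item[(A3)] For some $\mu\le2\kappa$, the two-quark equation
\begin{equation}\label{BSE}
\psi(q)=\int\!\frac{d^4q'}{(2\pi)^4}\,\mathcal K(q'-q)\,
S(\tfrac Q2-q')\otimes S(\tfrac Q2+q')\,\psi(q')
\end{equation}
has no nonzero solution in $L^r(\R^4)$ for any $Q\in\C^4$ with $|\Im Q|<\mu$.
\end{itemize}
Condition (A1) holds for every bounded, asymptotically free coupling, in
particular for the ansatz \cite{MT} used in Ref.~\cite{EAKN}. No smoothness of
the coupling is needed. Conditions (A2) and (A3) introduce the two thresholds:
the parabola with apex $p^2=-\kappa^2$ is free of quark singularities, and the
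one with apex $Q^2=-\mu^2$ is free of diquark poles. They define the convex tube
\begin{equation}\label{tube}
\mathcal T=\big\{x\in\C^8:\ |\Im p_a|<\kappa,\ \ |\Im(P-p_a)|<\mu,\ \
a=1,2,3\big\},
\end{equation}
which contains the real relative momenta precisely if
\begin{equation}\label{threshold}
M<\min\big(3\kappa,\tfrac32\mu\big).
\end{equation}

\section{Structure of the baryon amplitude}\label{sec:structure}

Orthonormality is incompatible with regularity. If $\bm p$ and $\bm q$ are
collinear, rotations about their axis and reflections in planes containing it
leave $x$ fixed. Each orbital multiplet then retains only its component with
zero projection on the axis, and only if it has natural parity. With the
multiplicities found below, this leaves 24 components for $J=1/2$ and 32 for
$J\ge3/2$. Hence $32(2J+1)$ continuous covariants cannot be orthonormal
everywhere, and we use polynomials instead.

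We split each Dirac index into a spin label $\uparrow,\downarrow$ and a label
$U,V$ for the eigenvalues $\pm1$ of $\gamma^4$, as in
Refs.~\cite{Carimalo,EAKN}. The eight states of the latter type are arranged as
\begin{equation}
\varrho\in\{UUU,\ [UVV]_0,\ [UVV]_{\pm1}\}\qquad\text{or}\qquad
\varrho\in\{VVV,\ [VUU]_0,\ [VUU]_{\pm1}\},
\end{equation}
with parity $\pi_\varrho=+1$ and $-1$, respectively. The brackets refer to
Eq.~\eqref{charge}, with $e_a$ the state in which quark $a$ carries the first
symbol. The three spin multiplets $\chi$ are generated by the highest-weight
states $\uparrow\uparrow\uparrow$ for $s=3/2$ and
$[\downarrow\uparrow\uparrow]_{\pm1}$ for $s=1/2$.

The orbital functions are labelled by integers $l_u,l_v\ge0$ and
$\delta\in\{0,1\}$. They are spherical tensors of rank $l=l_u+l_v+\delta$,
defined through the null vector $\bm\xi=(1-t^2,\,-i(1+t^2),\,2t)/\sqrt2$ by
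\begin{equation}\label{Y}
(\bm\xi\cdot\bm u)^{l_u}(\bm\xi\cdot\bm v)^{l_v}(\bm\xi\cdot\bm w)^{\delta}
=\sum_{m=-l}^{l}\binom{2l}{l+m}^{1/2}Y^{l_ul_v\delta}_m\;t^{\,l+m}.
\end{equation}
With the collective label $A=(\varrho,\chi,l_u,l_v,\delta)$, the basis is
\begin{equation}\label{tau}
\begin{gathered}
\tau_{A,m}=\sum_{m_l,m_s}\langle l\,m_l,\,s\,m_s|J\,m\rangle\;
Y^{l_ul_v\delta}_{m_l}\;\varrho\otimes\chi_{m_s},\\
|J-s|\le l\le J+s,\qquad \pi_\varrho\,(-1)^{l_u+l_v}=\Pi .
\end{gathered}
\end{equation}
Each element is a homogeneous polynomial of degree $l+\delta$ with quark spin $s$
and orbital angular momentum $l$. For given $\chi$ and $l$ there are $2l+1$
orbital functions, each with four choices of $\varrho$. Since
$\sum_l(2l+1)=(2s+1)(2J+1)$, the total is
\begin{equation}
N_J=4\,(4+2+2)(2J+1)=32\,(2J+1),
\end{equation}
with the same partial-wave multiplicities as in Ref.~\cite{Chen}.

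\begin{theorem}\label{th:basis}
Let $\mathcal D\subset\C^8$ be open, connected and $O(3)$-invariant, with
$\R^8\subset\mathcal D$. An amplitude is holomorphic on $\mathcal D$ if and only
if
\begin{equation}
\Psi=\sum_A f_A\,\tau_A
\end{equation}
with $O(3)$-invariant functions $f_A$ that are holomorphic on $\mathcal D$. The
$f_A$ are unique. As functions of the invariants \eqref{inv} they are analytic
in a neighborhood of $\mathcal R$, including its boundary. They are polynomials
in the invariants if $\Psi$ is a polynomial.
\end{theorem}

The two directions express the absence of kinematic singularities and of
kinematic constraints. The proof and an explicit projection onto the $f_A$ are
given in App.~\ref{app:basis}. Table~\ref{tab:nucleon} shows an equivalent basis
for the nucleon in the Dirac-matrix notation of Ref.~\cite{EAKN}.

\begin{table}[t]
\caption{Regular basis for $J^\Pi=1/2^+$. Each entry $T$ yields the four
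covariants $T\,\Omega^\pm$ and $(\gamma_5\otimes\gamma_5)\,T\,\Omega^\pm$, where
$\Omega^\pm=\Lambda^\pm\gamma_5C\otimes\Lambda^+$,
$\Lambda^\pm=(\one\pm\gamma\cdot\hat P)/2$ and $C=\gamma^4\gamma^2$. In this
table $p$, $q$ and $\gamma^\mu$ are projected transversely to $P$, but the
momenta are neither normalized nor mutually orthogonalized. The vectors $a,b$
run over $\{p,q\}$.}\label{tab:nucleon}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccl}\hline
$s$&$l$&covariants&$T$\\ \hline
$1/2$&0&8&$\one\otimes\one$,\quad $\gamma^\mu\otimes\gamma^\mu$\\
$1/2$&1&16&$\one\otimes\slashed a$,\quad $\gamma^\mu\otimes\gamma^\mu\slashed a$\\
$1/2$&1&8&$\one\otimes[\slashed p,\slashed q]$,\quad
  $\gamma^\mu\otimes\gamma^\mu[\slashed p,\slashed q]$\\
$3/2$&1&8&$3\,\slashed a\otimes\one-\gamma^\mu\otimes\gamma^\mu\slashed a$\\
$3/2$&1&4&$3\,(\slashed p\otimes\slashed q-\slashed q\otimes\slashed p)
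  -\gamma^\mu\otimes\gamma^\mu[\slashed p,\slashed q]$\\
$3/2$&2&12&$\frac32(\slashed a\otimes\slashed b+\slashed b\otimes\slashed a)
  -(a\cdot b)\,\gamma^\mu\otimes\gamma^\mu$\\
$3/2$&2&8&$\slashed a\otimes[\slashed p,\slashed q]-\frac12\gamma^\mu\otimes
  [\gamma^\mu,\,(a\cdot p)\,\slashed q-(a\cdot q)\,\slashed p]$\\ \hline
\end{tabular}
\end{center}
\end{table}

We turn to the Pauli principle. The vector $\bm w$ is invariant under $\Pc$ and
odd under $\Pt$, so that
\begin{equation}\label{perm}
\Pc\,\tau_A=\omega^{n_A}\tau_A,\qquad \Pt\,\tau_A=(-1)^\delta\,\tau_{\bar A},
\qquad n_A=n_\varrho+n_\chi+l_u-l_v .
\end{equation}
The label $\bar A$ is obtained by reversing the charges of $\varrho$ and $\chi$
and exchanging $l_u\leftrightarrow l_v$. Let the flavor tensors $\phi$, of charge
$n_\phi$, span a symmetric, antisymmetric or mixed representation
$F=\mathcal S,\mathcal A,\mathcal M$, with dimension $d_F=1,1,2$. Color is
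antisymmetric, hence $\bm\Psi=\sum f_{A\phi}\,\tau_A\otimes\phi$ must be invariant
under $\mathbb S_3$; we call such objects singlets. For a singlet one has
$K\bm\Psi=(1+\Pc+\Pc^2)K_3\bm\Psi$. If $g_{A\phi}$ are the dressing functions of
the single diagram $K_3\bm\Psi$, Eq.~\eqref{faddeev} therefore becomes
\begin{equation}\label{onediagram}
f_{A\phi}(y_0,y_i,\bar y_i)=\sum_{j=0}^2\omega^{\,j(n_A+n_\phi)}\,
g_{A\phi}(y_0,\omega^jy_i,\omega^{-j}\bar y_i).
\end{equation}
The reduction to one diagram is the method of Ref.~\cite{E11}. In the basis
\eqref{tau} its momentum-dependent recoupling matrices are replaced by phases.

One would like to go further and choose the tensors themselves as singlets, so
that all dressing functions become fully symmetric. For a meson the analogous
step consists of multiplying the odd tensors by $p\cdot P$ \cite{Review}. Here,
however, $\Pt$ reverses two independent invariants, $q_4$ and $\bm p\cdot\bm q$,
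and no single prefactor accounts for both. To state the consequence, let
$c_F=1,1,-1$ be the trace of $\Pc$ on $F=\mathcal S,\mathcal A,\mathcal M$, and
let
\begin{equation}
\varepsilon_J=\frac{\sin[(2J+1)\pi/3]}{\sin(\pi/3)}=1,\,-1,\,0,\,1,\dots
\qquad\text{for}\qquad J=\tfrac12,\tfrac32,\tfrac52,\tfrac72,\dots
\end{equation}
The $d_FN_J$ tensors $\tau_A\otimes\phi$ combine with constant coefficients into
$n_{\mathcal S}$ symmetric tensors, $n_{\mathcal A}$ antisymmetric tensors and
$n_{\mathcal M}$ doublets, where (App.~\ref{app:singlet})
\begin{equation}\label{mult}
n_{\mathcal S}=n_{\mathcal A}=\frac{d_FN_J-4c_F\varepsilon_J}{6},\qquad
n_{\mathcal M}=\frac{d_FN_J+2c_F\varepsilon_J}{3}.
\end{equation}
We denote them by $T_{\mathcal S}$, $T_{\mathcal A}$ and $(T_+,T_-)$, where
$T_\pm$ have charge $\pm1$ and are exchanged by $\Pt$. From each of these
multiplets we form one, five and five singlets, respectively:
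\begin{equation}\label{singlets}
\begin{gathered}
T_{\mathcal S};\qquad\quad
(y_1\bar y_2-y_2\bar y_1)\,T_{\mathcal A},\quad
(y_iy_jy_k-\bar y_i\bar y_j\bar y_k)\,T_{\mathcal A};\\
\bar y_i\,T_++y_i\,T_-,\quad y_iy_j\,T_++\bar y_i\bar y_j\,T_-
\qquad(1\le i\le j\le k\le2).
\end{gathered}
\end{equation}

\begin{theorem}\label{th:singlet}
Every smooth (polynomial) singlet amplitude is a linear combination of the
tensors \eqref{singlets} with smooth (polynomial), fully symmetric dressing
functions. The number of these tensors is
\begin{equation}\label{Nmin}
N_{\min}=\frac{256\,(2J+1)\,d_F-2c_F\varepsilon_J}{3}.
\end{equation}
No smaller set of smooth singlets can represent all polynomial singlet amplitudes
with smooth symmetric dressing functions.
\end{theorem}

At most $d_FN_J$ tensors are linearly independent at a generic point, and
$N_{\min}>d_FN_J$. A basis of singlets that is free of kinematic singularities
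thus does not exist for any spin, parity or flavor symmetry. One has to use
either the multiplet basis \eqref{tau} or an overcomplete set such as
\eqref{singlets}. The lowest cases are listed in Table~\ref{tab:count}.

\begin{table}[t]
\caption{Independent Dirac-flavor components, their $\mathbb S_3$ content, and
the least number of singlets. All entries hold for both parities.}
\label{tab:count}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clcccc}\hline
$J$&$F$&$d_FN_J$&$n_{\mathcal S}=n_{\mathcal A}$&$n_{\mathcal M}$&$N_{\min}$\\ \hline
$1/2$&$\mathcal S,\mathcal A$&64&10&22&170\\
$1/2$&$\mathcal M$ (e.g.\ $N$)&128&22&42&342\\
$3/2$&$\mathcal S,\mathcal A$ (e.g.\ $\Delta$)&128&22&42&342\\
$3/2$&$\mathcal M$&256&42&86&682\\
$5/2$&$\mathcal S,\mathcal A$&192&32&64&512\\
$5/2$&$\mathcal M$&384&64&128&1024\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Results}

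Theorem~\ref{th:basis} transfers the analyticity of an amplitude to its dressing
functions. That a solution of Eq.~\eqref{faddeev} is analytic is not evident:
each diagram integrates over only four of the eight momentum components, and the
kernel need not be continuous. In App.~\ref{app:tube} we prove the following.

\begin{theorem}\label{th:tube}
Assume (A1)--(A3) and the bound \eqref{threshold}.
\begin{itemize}
\item[(a)] The solutions of Eq.~\eqref{faddeev} in $L^r(\R^8)$, for all spins
together, form a finite-dimensional space.
\item[(b)] Every solution extends holomorphically to the tube $\mathcal T$. For
each plane $\R^8+i\eta\subset\mathcal T$, restriction to the plane is a bijection
onto the $L^r$ solutions of Eq.~\eqref{faddeev} on that plane.
\item[(c)] For a solution of definite spin and parity, all dressing functions
$f_A$ are holomorphic on $\mathcal T$, and they are analytic functions of the
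five invariants on the closed physical region.
\end{itemize}
\end{theorem}

A change of the momentum partitioning in Eq.~\eqref{momenta} is an imaginary
translation of $x$. By (b), the masses and their degeneracies are therefore
exactly independent of the partitioning as long as the integration plane stays in
$\mathcal T$. Parts (b) and (c) also specify a domain of complex relative momenta
in which the amplitude can be inserted in matrix elements.

Part (c) controls polynomial expansions. A function that is holomorphic near a
compact convex subset of $\R^5$ can be approximated there by polynomials of degree
$n$ with uniform error $O(e^{-cn})$, for some $c>0$ \cite{Siciak}. This applies to
the $f_A$ on every compact convex part of $\mathcal R$, including the collinear
boundary and the origin. It fails for the orthonormal basis of
Ref.~\cite{EAKN}. With $z_0=\hat{\bm p}\cdot\hat{\bm q}$, and $\hat{\bm q}_t$ the
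normalized part of $\bm q$ orthogonal to $\bm p$, a $p$ wave reads
\begin{equation}
f\,\bm p+f'\bm q=\big(|\bm p|\,f+|\bm q|\,z_0f'\big)\,\hat{\bm p}
+|\bm q|\sqrt{1-z_0^2}\;f'\,\hat{\bm q}_t .
\end{equation}
The second coefficient has branch points at $z_0=\pm1$, and the Chebyshev moments
of the square root decrease only like $n^{-2}$.

The same analysis shows what is lost by dropping the variable $z_0$, as was done
in Ref.~\cite{EAKN}. Suppose a continuous singlet nucleon amplitude has
$z_0$-independent dressing functions in that basis. For each flavor tensor, the
40 components that vanish at collinear momenta then vanish identically, so every
orbital tensor is proportional to $(\bm\xi\cdot\bm p_3)^l$. By permutation
symmetry it is also proportional to $(\bm\xi\cdot\bm p_1)^l$, and hence it is
zero for $l>0$. In a continuous amplitude that obeys the Pauli principle, $p$ and
$d$ waves thus require a dependence on $z_0$.

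\section{Conclusions and outlook}

We have obtained a partial-wave basis for three-quark amplitudes of any spin and
parity whose dressing functions are unconstrained and as analytic as the
amplitude itself. It cannot be turned into a regular basis of permutation
singlets; the optimal substitute has about $8/3$ times as many elements as there
are components. These statements are independent of the interaction.

For ladder kernels we have also shown that the solutions have no singularities
in the tube bounded by the quark and diquark thresholds. This part takes (A2) and
(A3) as properties of the input. It does not establish the existence of a bound
state, and it does not cover resonances above the bound \eqref{threshold}.
Natural next steps are a continuation beyond $\mathcal T$ by contour deformation
and a numerical implementation of Eq.~\eqref{onediagram}.

\appendix

\section{Angular momentum decomposition}\label{app:basis}

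Here we prove Theorem~\ref{th:basis}. The ``if'' part holds because the $\tau_A$
are polynomials that satisfy Eq.~\eqref{cov}.

\paragraph{Reduction to orbital tensors.}
The linear maps from spin $J$ to spin $s$ contain each rank $|J-s|\le l\le J+s$
once. A constant invertible transformation therefore brings any amplitude to the
form
\begin{equation}
\Psi_m=\sum_{\varrho,\chi,l}\ \sum_{m_l,m_s}
\langle l\,m_l,\,s\,m_s|J\,m\rangle\,
\Phi^{\varrho\chi l}_{m_l}(x)\;\varrho\otimes\chi_{m_s}.
\end{equation}
By Eq.~\eqref{cov}, each $\Phi=\Phi^{\varrho\chi l}$ is a spherical tensor of rank
$l$ and parity $\Pi\pi_\varrho$. We write this parity as $(-1)^{l+\delta}$ with
$\delta\in\{0,1\}$. As in Eq.~\eqref{Y}, we regard $\Phi$ as a homogeneous
polynomial $\Phi(x;\bm\xi)$ of degree $l$ on the cone $\bm\xi^2=0$, with
$\Phi(Rx;R\bm\xi)=\Phi(x;\bm\xi)$. It remains to expand $\Phi$ in the monomials
\eqref{Y} with $l_u+l_v=l-\delta$.

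\paragraph{Real non-collinear momenta.}
At such a point $\bm u,\bm v,\bm w$ form a basis of $\C^3$. Abbreviate
$\xi_u=\bm\xi\cdot\bm u$, and likewise $\xi_v$ and $\xi_w$. On the cone, the Gram
determinant of $\bm\xi,\bm u,\bm v$ gives $\xi_w^2=-(\xi_u\bm v-\xi_v\bm u)^2$.
Hence
\begin{equation}
\Phi=\Phi_0(\xi_u,\xi_v)+\xi_w\,\Phi_1(\xi_u,\xi_v)
\end{equation}
with homogeneous polynomials of degrees $l$ and $l-1$. The reflection in the plane
of $\bm p$ and $\bm q$ fixes $x$ and is the product of a rotation and the
inversion. Applied to $\bm\xi$, it therefore multiplies $\Phi$ by
$(-1)^l(-1)^{l+\delta}=(-1)^\delta$. Since it preserves $\xi_u,\xi_v$ and reverses
$\xi_w$, only $\Phi_\delta$ survives. This is the required expansion; for $l=0$
and $\delta=1$ it says that $\Phi=0$. The coefficients follow from
\begin{equation}
\sum_{l_u+l_v=l-\delta}f_{l_ul_v\delta}\;z^{l_u}
=\frac{\Phi(x;\bm\xi_z)}{(\bm\xi_z\cdot\bm w)^\delta},\qquad
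\bm\xi_z=\frac{(z\bm v-\bm u)\times\bm w+i\sqrt{(z\bm v-\bm u)^2}\;\bm w}{\bm w^2},
\end{equation}
because $\bm\xi_z$ is null and satisfies $\bm\xi_z\cdot\bm u=z$ and
$\bm\xi_z\cdot\bm v=1$.

\paragraph{Complex momenta.}
Let $Z\subset\C^8$ be the set where $\bm u$ and $\bm v$ are linearly dependent.
The $3\times2$ matrices of rank at most one form a four-dimensional variety, so
$Z$ has complex codimension two. Outside $Z$, $\xi_u$ and $\xi_v$ are linearly
independent polynomials in the parameter $t$ of Eq.~\eqref{Y}, so their ratio is
not constant, and $\xi_w$ is a nonzero polynomial. The monomials \eqref{Y} with
fixed $l$ and $\delta$ are thus linearly independent at \emph{every} point outside
$Z$, even where $\bm w^2=0$.

The exterior product of $\Phi$ with all these monomials is holomorphic on
$\mathcal D$. It vanishes on an open subset of $\R^8$, and hence everywhere. On
$\mathcal D\setminus Z$ the tensor $\Phi$ is therefore a unique linear combination
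of the monomials, with coefficients that are holomorphic by Cramer's rule. By the
second Riemann extension theorem \cite{GR}, a holomorphic function extends across
an analytic set of codimension two. The $f_A$ are thus holomorphic on
$\mathcal D$, and uniqueness makes them $O(3)$-invariant.

If $\Psi$ is a polynomial, the $f_A$ are both rational and entire, hence
polynomials. An $O(3)$-invariant polynomial of vectors is a polynomial in their
scalar products \cite{Weyl}, which proves the last claim of the theorem.

\paragraph{Dependence on the invariants.}
Let $f$ be one of the $f_A$; the variables $p_4,q_4$ are holomorphic parameters in
what follows. Near a real point with $\bm p\ne0$, evaluate $f$ at
$\bm p=(0,0,|\bm p|)$ and $\bm q=(0,h,\bm p\cdot\bm q/|\bm p|)$. The result is
analytic and even in $h$. It is therefore analytic in $\bm p^2$,
$\bm p\cdot\bm q$ and $h^2=\bm q^2-(\bm p\cdot\bm q)^2/\bm p^2$. The case
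$\bm q\neq0$ is the same.

Near $\bm p=\bm q=0$, expand $f=\sum_df_d$ in homogeneous polynomials of the
$3\times2$ matrix $X=(\bm p,\bm q)$. The series converges uniformly on a complex
ball $\|X\|\le\epsilon$ in the operator norm. Each term is invariant, so
$f_d=g_d(X^TX)$ with a polynomial $g_d$. By Takagi's factorization \cite{HJ},
every complex symmetric $2\times2$ matrix $G$ equals $X^TX$ for some $X$ with
$\|X\|^2=\|G\|$. Thus $\sum_dg_d$ converges uniformly for $\|G\|\le\epsilon^2$ and
is holomorphic in the interior. The local extensions agree on overlaps because
$\mathcal R$ is convex and is the closure of its interior. \qed

\paragraph{The nucleon.}
For orthonormal $p,q$, the entries of Table~\ref{tab:nucleon} with given $(s,l)$
are invertible combinations of the corresponding entries in Table~2 of
Ref.~\cite{EAKN}. Each row transforms invertibly into itself under an invertible
linear change of the pair $(p,q)$. The 64 covariants therefore have the stated
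$(s,l)$ and are independent at real non-collinear momenta. They have degree $l$ or
$l+1$ and do not depend on $p_4,q_4$, so their polynomial coefficients with respect
to the $\tau_A$ are constants. Theorem~\ref{th:basis} thus holds for them as well.

\section{Permutation-group singlets}\label{app:singlet}

Here we prove Eq.~\eqref{mult} and Theorem~\ref{th:singlet}. Let $E$ be the complex
span of the tensors $\tau_A\otimes\phi$.

\paragraph{Characters.}
By Eq.~\eqref{perm}, only labels with $A=\bar A$ contribute to the trace of $\Pt$.
They have $s=3/2$, one of two neutral $\varrho$, and $l_u=l_v$, so that
$(-1)^\delta=(-1)^l$. The trace on the span of the $\tau_A$ is $2\sum_l(-1)^l=0$,
because $l$ takes two or four consecutive values.

For $\Pc$, note that at fixed $l$ the difference $l_u-l_v$ takes each value
$-l,\dots,l$ exactly once. The orbital trace is thus the character of spin $l$ at
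the rotation angle $2\pi/3$. Its sum over $l$ is the product of the characters of
$J$ and $s$, namely $-\varepsilon_J$ for $s=3/2$ and $+\varepsilon_J$ for $s=1/2$.
The labels $\chi$ contribute the factors $1$ and $\omega+\omega^{-1}=-1$,
respectively. The four $\varrho$ of either parity contribute
$2+\omega+\omega^{-1}=1$. The traces of $1$, $\Pt$ and $\Pc$ on $E$ are therefore
$d_FN_J$, $0$ and $-2c_F\varepsilon_J$. Character orthogonality gives
Eq.~\eqref{mult}.

\paragraph{Reduction to a quotient ring.}
Let $\C[y]$ be the ring of polynomials in the invariants \eqref{inv},
$\mathfrak m$ the set of symmetric polynomials without constant term, and
$\mathcal I=\mathfrak m\,\C[y]$. By Theorem~\ref{th:basis}, the polynomial singlet
amplitudes form the space $\mathcal V=(\C[y]\otimes E)^{\mathbb S_3}$. Averaging
over the group shows that
$(\mathcal I\otimes E)^{\mathbb S_3}=\mathfrak m\mathcal V$, and that every
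invariant of the quotient has an invariant representative. Hence
\begin{equation}\label{quot}
\mathcal V/\mathfrak m\mathcal V\cong
\big((\C[y]/\mathcal I)\otimes E\big)^{\mathbb S_3}.
\end{equation}

Since $y_0\in\mathcal I$, we only need the four variables $y_i,\bar y_i$, and for
the moment we count degrees in them. A symmetric polynomial has charge zero. There
is none of degree one, and those of degrees two and three are spanned by
\begin{equation}
y_i\bar y_j+y_j\bar y_i,\qquad y_iy_jy_k+\bar y_i\bar y_j\bar y_k .
\end{equation}
Modulo the quadratic ones, $y_1\bar y_1=y_2\bar y_2=0$ and
$y_1\bar y_2=-y_2\bar y_1$. It follows that $y_1\bar y_2$ times any of the four
variables vanishes, so every cubic monomial containing both barred and unbarred
variables lies in $\mathcal I$. Multiplying the cubic invariants by one variable
then shows that all monomials of degree four lie in $\mathcal I$. Up to degree
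three the ideal has no further elements, since we have listed all its generators
of these degrees. A basis of $\C[y]/\mathcal I$ is therefore
\begin{equation}
1;\qquad (y_i,\bar y_i),\quad(\bar y_i\bar y_j,\,y_iy_j);\qquad
y_1\bar y_2-y_2\bar y_1,\quad y_iy_jy_k-\bar y_i\bar y_j\bar y_k .
\end{equation}
It consists of one symmetric element, five doublets and five antisymmetric
elements, in agreement with the dimension 16 in Ref.~\cite{Haiman}. The product of
two irreducible representations of $\mathbb S_3$ contains one singlet if they are
equal and none otherwise. By Eq.~\eqref{quot}, the tensors \eqref{singlets} thus
represent a basis of $\mathcal V/\mathfrak m\mathcal V$. Its dimension is
$n_{\mathcal S}+5n_{\mathcal A}+5n_{\mathcal M}$, which is Eq.~\eqref{Nmin}.

\paragraph{Completeness.}
A homogeneous element of $\mathcal V$ is a constant combination of the tensors
\eqref{singlets} plus an element of $\mathfrak m\mathcal V$. The latter involves
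only singlets of lower degree in $x$, so induction proves the polynomial statement.

For smooth amplitudes we use the following theorem \cite{Poenaru}. If a compact Lie
group acts linearly on two finite-dimensional spaces, then generators of the
equivariant polynomial maps over the invariant polynomials also generate the smooth
equivariant maps over the smooth invariant functions. It applies to
$SU(2)\times\mathbb Z_2\times\mathbb S_3$ acting on $\R^8$ and on the Dirac, flavor
and baryon-spin indices.

\paragraph{Minimality.}
The homogeneous Taylor terms at $x=0$ of a smooth singlet $T$ belong to
$\mathcal V$, and all but finitely many lie in $\mathfrak m\mathcal V$. Their sum
defines a class $\langle T\rangle\in\mathcal V/\mathfrak m\mathcal V$, with
$\langle gT\rangle=g(0)\langle T\rangle$ for every smooth symmetric dressing
function $g$. If $T_1,\dots,T_N$ represent all polynomial singlets, their classes
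span $\mathcal V/\mathfrak m\mathcal V$. Hence $N\ge N_{\min}$. \qed

\section{Analytic continuation}\label{app:tube}

Here we prove Theorem~\ref{th:tube}. For real $h$ let $(U_h\psi)(x)=\psi(x+h)$.

\begin{lemma}
Let $\Theta=\R^n+i\Theta_0$ with $\Theta_0$ open and convex. Let $W(\theta)$,
$\theta\in\Theta$, be a holomorphic family of compact operators on
$L^r(\R^n;\C^d)$ with $W(\theta+h)=U_hW(\theta)U_h^{-1}$ for real $h$. If
$\psi=W(\theta_0)\psi$, there is a unique holomorphic function $\Psi$ on $\Theta$
with $\Psi(\cdot+\theta_0)=\psi$. For every $\theta\in\Theta$, the function
$\Psi(\cdot+\theta)$ lies in $L^r$ and is a fixed vector of $W(\theta)$. This
defines isomorphisms between all the spaces $\ker(1-W(\theta))$.
\end{lemma}

\begin{proof}
We may take $\theta_0=0$. Let $G_\epsilon$ be the convolution with a normalized
Gaussian of width $\epsilon$. It commutes with $U_h$, has norm at most one, and
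tends strongly to the identity. Moreover $U_hG_\epsilon$ extends to an entire
family $U_\theta G_\epsilon$, the convolution with a shifted Gaussian.

Let $\Theta_0'\ni0$ be open, convex and relatively compact in $\Theta_0$. The
operators $W(i\eta)$ with $\eta\in\overline{\Theta_0'}$ form a norm-compact set of
compact operators. For small $\epsilon$ we thus have
$\|(1-G_\epsilon)W(\theta)\|\le1/2$ at these points, and by translation on all of
$\R^n+i\Theta_0'$. There we define the holomorphic $L^r$-valued function
\begin{equation}
\psi_\theta=\big[1-(1-G_\epsilon)W(\theta)\big]^{-1}U_\theta G_\epsilon\psi .
\end{equation}
The equation $\psi=W(0)\psi$ implies $[1-(1-G_\epsilon)W(0)]\psi=G_\epsilon\psi$,
so $\psi_h=U_h\psi$ for real $h$. By the identity theorem, $\psi_\theta$ does not
depend on $\epsilon$ or $\Theta_0'$, and the relations
$\psi_\theta=W(\theta)\psi_\theta$ and $\psi_{\theta+h}=U_h\psi_\theta$ hold on all
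of $\Theta$.

Let $\varphi$ be a smooth radial function on $\C^n$ with small support and unit
integral. The mean value property gives
\begin{equation}
\psi_\theta(x)=\int d^n\eta\int d^nh\;\varphi(h+i\eta)\,\psi_{\theta+i\eta}(x+h).
\end{equation}
By H\"older's inequality the inner integral is a bounded linear functional of
$\psi_{\theta+i\eta}$. Hence $\psi_\theta(x)$ is continuous in $x$ and holomorphic in
$\theta$, and $\Psi(\theta)=\psi_\theta(0)$ satisfies
$\Psi(x+\theta)=\psi_\theta(x)$. A holomorphic function on $\Theta$ is determined by
its values on one plane $\R^n+\theta$. This gives uniqueness and, since $\theta_0$
was arbitrary, the isomorphisms.
\end{proof}

For $\theta\in\mathcal T$, let $K_a(\theta)$ be the operator in
Eq.~\eqref{faddeev} on the plane $\R^8+\theta$. Only the arguments of the
propagators are shifted, while the gluon momentum stays real. Clearly
$K_a(\theta+h)=U_hK_a(\theta)U_h^{-1}$. At fixed pair momentum $Q=P-p_a$, the
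operator $K_a(\theta)$ reduces to a two-quark operator $k_Q$ on $L^r(\R^4)$. This
is the operator of Eq.~\eqref{BSE} with a complex shift of the relative momentum.

\paragraph{Boundedness.}
By (A2), the product of the two propagators is bounded by a constant times
$|\Re p_b|^{-2}+|\Re p_c|^{-2}$. With (A1), the integral kernel of $k_Q$ is then
dominated by a multiple of the sum of two translates of
$H(q,q')=|q-q'|^{-2}|q'|^{-2}$. Let $1/r+1/r'=1$. Scaling gives
\begin{equation}
\int d^4q'\,H(q,q')\,|q'|^{-4/r}=c\,|q|^{-4/r},\qquad
\int d^4q\,H(q,q')\,|q|^{-4/r'}=c'\,|q'|^{-4/r'},
\end{equation}
and the integrals converge because $0<4/r<2<4/r'<4$. By Schur's test, $H$ is bounded
on $L^r$. Consequently
\begin{equation}\label{bound}
\|K_a(\theta)\|\le\sup_{\Re Q}\|k_Q\|\le
C_r\,\sup_k k^2|\mathcal K(k)|\ \prod_{j=b,c}\ \sup_{\Re p_j}\,(1+|p_j|)\,|S(p_j)| .
\end{equation}
By Cauchy's estimates, the shifted propagators depend holomorphically on the shift
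in these weighted norms. Thus $K_a(\theta)$ is a holomorphic family, and $k_Q$ is
norm-continuous in $Q$.

\paragraph{Compactness.}
Fix $\theta$. By (A1) and Eq.~\eqref{bound}, the part of $\mathcal K$ with
$|k|>\Lambda$ contributes an operator whose norm vanishes for $\Lambda\to\infty$.
The remaining kernel is integrable. For an integrable kernel, Young's inequality
bounds the operator norm by a constant times $\|\mathcal K\|_{L^1}$ and the suprema
of the two propagators, which vanish at infinity. We can therefore approximate
$K_a(\theta)$ and $k_Q$ in norm, uniformly in $\Re Q$, by operators in which
$\mathcal K$ and the propagators are continuous and compactly supported.

For such an approximant, $k_Q$ has a continuous integral kernel of compact support,
and it vanishes for large $|\Re Q|$. For $a\ne b$, the two gluon momenta in
$K_aK_b$ parametrize all of $\R^8$ linearly. A product of two truncated propagators
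has compact support in $\R^8$, because two quark momenta determine $x$. Hence
$K_aK_b$ also has a continuous integral kernel of compact support. Passing to the
limit, we find that $k_Q$ and $K_a(\theta)K_b(\theta)$ are compact, and that
$\|k_Q\|\to0$ for $|\Re Q|\to\infty$.

\paragraph{The two-quark subsystems.}
For $\theta\in\mathcal T$ we have $|\Im Q|<\mu$. At fixed $Q$, the shifts
$\vartheta$ of the relative momentum with $|\Im(Q/2\pm\vartheta)|<\kappa$ form a
convex tube that contains $\vartheta=0$. By (A3) and the Lemma with $n=4$, the
operator $1-k_Q$ is injective for each of these shifts. It is then invertible by
the Fredholm alternative. The inverse is continuous in $\Re Q$ and tends to the
identity at infinity, so it is uniformly bounded. Therefore $1-K_a(\theta)$ is
invertible on $L^r(\R^8)$.

\paragraph{The three-quark equation.}
Suppressing $\theta$, define
\begin{equation}
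\begin{gathered}
B=(1-K_1)(1-K_2)(1-K_3),\\
W=B^{-1}\,(K_1K_2+K_1K_3+K_2K_3-K_1K_2K_3).
\end{gathered}
\end{equation}
Multiplying out gives $1-K=B\,(1-W)$, so the Faddeev equation is equivalent to
$\Psi=W\Psi$. By the preceding steps, $W(\theta)$ is a holomorphic family of compact
operators on $\mathcal T$ with the translation property required in the Lemma.
Compactness of $W(0)$ proves (a), and the Lemma with $n=8$ proves (b). The tube
$\mathcal T$ is convex and $O(3)$-invariant, so (c) follows from
Theorem~\ref{th:basis}. \qed

\end{document}
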